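\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\ds}{\mathfrak{s}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Slice Curves on Genus One Seifert Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a genus one Seifert surface in $S^3$ carries only finitely many slice essential curves, unless its boundary has the Alexander polynomial of the unknot or of the figure eight knot. Both exceptions occur. Away from them, the topological $4$-genus of a curve grows at least linearly with its self-linking number and at least logarithmically with its length. For twist knots we list all slice curves: the only knotted ones are two copies of $8_{20}$ on a single surface. This answers a question of Dey, King, Shaw, Tosun and Trace. It also determines exactly which surgeries on twist knots are shown to bound acyclic $4$-manifolds by the theorem of Fickle and Etnyre--Tosun.
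\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_K\subset S^3$ be a genus one Seifert surface of a knot $K$. By a \emph{curve} on $\Sigma_K$ we mean the isotopy class of a non-separating simple closed curve. Every curve is also a knot in $S^3$. Dey, King, Shaw, Tosun and Trace \cite{DKSTT} proposed to list the curves which are unknotted or slice, because each of them yields homology spheres bounding acyclic $4$-manifolds. We take up the following form of their problem:

\medskip
\noindent\emph{When does $\Sigma_K$ carry infinitely many slice curves, and which curves are slice when $K$ is a twist knot?}
\medskip

It was found in \cite{DKSTT} that the figure eight knot has infinitely many unknotted curves, while the twist knots $K_t$ with $t\le -1$ or $t=2$ have five or six. The proofs rest on positive and negative braids, which are not available on a general surface, or even for all curves on the remaining twist knots. We use signatures instead.

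\subsection{Main Results.} Our first result holds for all genus one surfaces, however their bands are knotted and linked.

\begin{theorem}\label{main}
If $\Sigma_K$ carries infinitely many slice curves, then $K$ has the Alexander polynomial of the unknot or of the figure eight knot.
\end{theorem}

\noindent This follows from a quantitative statement. Let $V$ be the Seifert form and $\delta=\det V$, so that $\Delta_K(z)=1+\delta(z-2+z^{-1})$. The two exceptional polynomials correspond to $\delta=0$ and $\delta=-1$. Write $s(c)=V(c,c)$ for the self-linking number of a curve $c$, and $g_4(c)$ for its topological $4$-genus, which is at most the smooth one. Fix a norm $\|\cdot\|$ on $H_1(\Sigma_K;\R)$.

\begin{theorem}\label{growth}
For every genus one Seifert surface $\Sigma_K$ there are constants $\epsilon,C>0$ with the following properties.
\begin{enumerate}
\item If $\delta\neq0$, every curve satisfies $g_4(c)\ge \frac16|s(c)|-C$.
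\item If $\delta\neq 0,-1$, every curve satisfies $g_4(c)\ge \epsilon\log\|c\|-C$.
\item If $\delta=0$, exactly two curves have self-linking number zero, and $g_4(c)\ge\frac{3}{32}|s(c)|-C$ for every curve whose geometric intersection number with each of them is at least two.
\end{enumerate}
\end{theorem}

Thus for $\delta\ne0,-1$ each concordance class, and so each knot type, appears only finitely many times on $\Sigma_K$. The bounds come from Levine--Tristram signatures, so Theorem~\ref{main} holds even for algebraically slice curves.

\begin{remark}
Each exception occurs for infinitely many knots. The standard surfaces of $K_1=4_1$ and of the unknot $K_0$ carry infinitely many unknotted curves. Tying a band into a slice knot does not change the concordance class of any curve. Hence the $1$-twisted and the untwisted positive Whitehead double of any slice knot bound genus one surfaces with infinitely many smoothly slice curves.
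\end{remark}

For twist knots we obtain the complete list. We follow the conventions of \cite{DKSTT}: the standard surface of $K_t$ is a plumbing of two unknotted annuli with framings $-1$ and $t$. Two curves run $m$ times over the first band and $n$ times over the second. They are the $(m,n)$ \emph{loop curve}, with $s=tn^2-mn-m^2$, and the $(m,n)$ \emph{$\infty$ curve}, with $s=tn^2+mn-m^2$.

\begin{theorem}\label{twist}
Let $t\neq0$. A curve on the standard surface of $K_t$ is algebraically slice if and only if it is smoothly slice, if and only if it is one of the following.
\begin{enumerate}
\item For any $t$: the unknots $(1,0)$, $(0,1)$, $(1,1)$ loop, $(1,1)\ \infty$ and $(2,1)\ \infty$.
\item For $t=-1$: the unknot $(1,2)\ \infty$.
\item For $t=1$: the unknots $(F_i,F_{i+1})$ loop and $(F_{i+1},F_i)\ \infty$, where the $F_i$ are the Fibonacci numbers.
\item For $t=4$: the curves $(3,2)$ loop and $(5,2)\ \infty$, both of which are the knot $8_{20}$.
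\end{enumerate}
\end{theorem}

All of these except $(5,2)\ \infty$ were found in \cite{DKSTT}, and the existence of further slice curves was left open in \cite[Remark~1.5]{DKSTT}. The curves in question are twisted torus knots. The unknotted twisted torus knots were classified by Lee \cite{Lee}; see \cite{AP} for Alexander polynomials and \cite{KrM} for signatures of some three-stranded examples. On general genus one surfaces, earlier work on slice curves concerns the two curves of self-linking zero for an algebraically slice knot \cite{GL,CD}.

\subsection{From slice curves to contractible 4-manifolds.} The link with $4$-manifolds is the following result.

\begin{theorem}[Fickle \cite{Fi}, Etnyre--Tosun \cite{ET}]\label{fickle}
If $\Sigma_K$ carries a smoothly slice curve of self-linking $s$, then $\frac1{s\pm1}$ surgery on $K$ bounds a smooth acyclic $4$-manifold. It bounds a contractible one if the curve is unknotted.
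\end{theorem}

A twist knot has only one genus one Seifert surface \cite{HT}. The self-linking numbers in Theorem~\ref{twist} are $-1$, $t$ and $t-2$, together with $1$ when $t=4$. Combining this with Theorem~\ref{growth}(1) we obtain:

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item If $\Delta_K\ne1$, the slice curves on $\Sigma_K$ produce only finitely many surgery coefficients in Theorem~\ref{fickle}.
\item For $t,N\neq0$, Theorem~\ref{fickle} applies to $\frac1N$ surgery on $K_t$ exactly when $N\in\{-2,\,t+1,\,t-1,\,t-3\}$ or $(t,N)=(4,2)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Up to orientation, $\Sigma(2,3,6k+1)$ is both $-\frac1k$ surgery on $K_{-1}$ and $+1$ surgery on $K_k$. By Corollary~\ref{cor}, either description yields only the known examples $\Sigma(2,3,13)$ and $\Sigma(2,3,25)$. We do not decide whether the other surgeries bound acyclic manifolds for some different reason. In particular we do not settle the conjecture of Fintushel and Stern, recorded in \cite{Fi}, that all $\frac{1}{k(s\pm1)}$ surgeries do.
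\end{remark}

Here is the plan. In Section~\ref{prel} we attach to a curve $c$ a graph manifold with three Seifert pieces, and express its signature function by an explicit step function $J_c$. The ingredients are Neumann's formulas \cite{N1,N2} and the relation between signatures and Dedekind sums familiar from \cite{KM}; see \cite{To} for related cut-and-paste arguments. In Section~\ref{sec:twist} we show that for a slice curve on a twist knot the jumps of $J_c$ alternate in sign, and deduce Theorem~\ref{twist}. In Section~\ref{sec:general} we show that on any surface $J_c$ determines the signatures of $c$ up to bounded error, and prove Theorems~\ref{main} and~\ref{growth}.

\section{Preliminaries}\label{prel}

Put $H=H_1(\Sigma_K;\Z)$. Curves correspond to primitive elements of $H$ up to sign. We set $V(x,y)=\lk(x^+,y)$ and $x\cdot y=V(x,y)-V(y,x)$. The latter is the intersection form up to a \emph{universal} sign, meaning one which depends only on orientation conventions. For each primitive $f\in H$ choose $f^*\in H$ with $f\cdot f^*=1$. The quadratic form $s$ has discriminant $1-4\delta$. Let $T$ be the oriented torus obtained by capping off $\Sigma_K$.

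For a closed oriented $3$-manifold $N$, a class $\varphi\in H^1(N;\Q)$ and $\theta\in\R$, let $\rho(N,\varphi;\theta)$ be the rho invariant \cite{APS} of the character $e^{2\pi i\theta\varphi}$. If $(N,\varphi)$ bounds, it is the twisted signature of the bounding $4$-manifold minus the ordinary signature. We choose signs so that the Levine--Tristram signature $\sigma_c(\theta)$ at $e^{2\pi i\theta}$ is the rho invariant of $0$-surgery on $c$. Statements about $\rho$ and $\sigma_c$ are always meant for $\theta$ outside a discrete set. With this convention $|\sigma_c|\le 2g_4(c)$, see \cite{Po}. If $c$ is algebraically slice, then $\sigma_c=0$ and the determinant of $c$ is a square. For torus knots with $m,n\geq 1$ one has \cite{KM,BO}
\begin{equation}\label{torus}
\Big|\int_0^1\sigma_{T_{m,n}}(\theta)\,d\theta\Big|=\frac13\Big(m-\frac1m\Big)\Big(n-\frac1n\Big).
\end{equation}

Let $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$. Define
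\[
\tau(x,y)=2\big(\saw{x}+\saw{y}-\saw{x+y}\big),\qquad
\Phi(\alpha,\beta;X)=\sum_{1\le j\le X}\tau(j\alpha,j\beta).
\]
Thus $\tau(x,y)=0$ if one of $x,y,x+y$ is an integer. Otherwise $\tau(x,y)$ is the sign of $\{x\}+\{y\}-1$.

\subsection{Blocks} Let $f\in H$ be primitive, and let $\chi,\chi'\colon H\to\Q$ be homomorphisms with $\chi(f)=\chi'(f)\ne0$. The exterior of $f\times\{\frac12\}$ in $T\times[0,1]$ is $P\times S^1$, where $P$ is a pair of pants and the circle factor is $f$. It has a unique rational cohomology class restricting to $\chi$ on $T\times\{0\}$ and to $\chi'$ on $T\times\{1\}$. Fill the third boundary torus along the slope on which this class vanishes. The result is a Seifert manifold with regular fiber $f$, which we call the \emph{block} $B(f;\chi,\chi')$.

\begin{lemma}\label{jump}
Let $N$ be obtained by stacking blocks $B(f_i;\chi_{i-1},\chi_i)$ in a cycle, and let $\varphi\in H^1(N;\Q)$ extend their classes. Put $k_i=\chi_i(f_i)$. There is a universal sign $\varepsilon$ such that, for $\theta>0$,
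\[
\rho(N,\varphi;\theta)-\rho(N,\varphi;0^+)=2\varepsilon\sum_i
\Phi\Big(\frac{\chi_i(f_i^*)}{k_i},\frac{(\chi_{i-1}-\chi_i)(f_i^*)}{k_i};|k_i|\theta\Big).
\]
\end{lemma}

\begin{proof}
We use two known formulas, each valid up to a universal sign.
\begin{itemize}
\item For a surface bundle over the circle and the class of its fibration, $\rho$ is a step function of $\theta$. Its total jump at $\theta$ is twice the signature of the Hermitian intersection form on the generalized $e^{2\pi i\theta}$-eigenspace of the monodromy \cite{N1}.
\item A flat unitary line bundle over $P$ with holonomies $e^{2\pi ix_1}$, $e^{2\pi ix_2}$, $e^{2\pi ix_3}$ along the oriented boundary has twisted signature $2\sum\saw{x_l}$; see \cite{APS} or \cite[\S5]{N2}.
\end{itemize}

Rescaling $\varphi$ and $\theta$, we may assume that $\varphi$ is integral. Replacing $(f_i,f_i^*)$ by $(-f_i,-f_i^*)$, we may assume $k_i>0$. On each block $\varphi$ is represented by a fibration over the circle transverse to the Seifert fibers. These can be taken linear on the boundary tori, so they fit together to a fibration of $N$. The tori cut the fiber along circles spanning an invariant isotropic subspace $U$ of its first homology, and $U^\perp/U$ is the homology of the capped off pieces. Hence the eigenspace signatures are sums over the blocks.

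In the $i$th block the fiber is, apart from some disks, a $k_i$-fold cyclic cover of $P$, and the monodromy is the deck transformation. So this block contributes only at $\theta=j/k_i$ with $j\in\Z$. There it contributes the signature of $P$ twisted by $e^{2\pi i\theta\varphi}$. Up to a universal sign, the values of $\varphi$ on the oriented boundary circles of $P$ are $\chi_i(f_i^*)$, $-\chi_{i-1}(f_i^*)$ and $(\chi_{i-1}-\chi_i)(f_i^*)$. The second formula now gives the $j$th term of the $i$th sum.
\end{proof}

\subsection{The function $J_c$} For $x\in H\otimes\R$ put
\[
\chi_+^x(y)=V(y,x),\qquad \chi_-^x(y)=V(x,y).
\]
Assume $\delta\neq0$. Call a pair of primitive classes $a,b$ \emph{adapted} if $V(a,a)\neq0$ and $V(b,a)=0$. Such classes are independent. Set
\[
p=V(a,a),\qquad q=V(b,b),\qquad e=a\cdot b,
\]
so that $pq=\delta e^2\ne0$. For $x=ma+nb$ define a third functional by $\chi_0^x(a)=pm$ and $\chi^x_0(b)=qn$. We drop the superscript when $x$ is understood. Evaluating on $a$ and $b$ shows that
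\begin{equation}\label{diff}
(\chi_+-\chi_0)(y)=n\,(y\cdot b),\qquad(\chi_0-\chi_-)(y)=m\,(y\cdot a).
\end{equation}

Now let $c=ma+nb$ be a curve, where $m,n\in\frac1e\Z$. Write $s=s(c)$ and suppose $smn\neq0$. We may then stack three blocks in a cycle:
\[
N_0(c)=B(c;\chi_-,\chi_+)\cup Z_0,\qquad Z_0=B(b;\chi_+,\chi_0)\cup B(a;\chi_0,\chi_-).
\]
By \eqref{diff} the two filling slopes in $Z_0$ do not depend on $c$. So $Z_0$ is a fixed manifold, and its cohomology class depends linearly on $c$. With $u=V(c^*,c)$, the sum in Lemma~\ref{jump} for $N_0(c)$ is
\begin{equation}\label{J}
\begin{split}
J_c(\theta)={}&\Phi\Big(\frac us,\frac1s;|s|\theta\Big)
+\Phi\Big(\frac{\chi_0(b^*)}{qn},-\frac1q;|qn|\theta\Big)\\
&+\Phi\Big(\frac{\chi_-(a^*)}{pm},-\frac1p;|pm|\theta\Big).
\end{split}
\end{equation}
This is a periodic, right continuous step function on $[0,\infty)$. Its mean value $\overline{J_c}$ has a closed form. For $\bullet\in\{+,0,-\}$ let $g_\bullet>0$ generate the group $\chi_\bullet(H)\subset\Q$.

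\begin{lemma}\label{mean}
We have $-6\overline{J_c}=M(c)+3\sgn(pqs)$, where
\[
M(c)=s-p-q+\frac1s-\frac1p-\frac1q
+e\Big(\frac{g_+^2m}{sqn}-\frac{g_0^2}{pqmn}+\frac{g_-^2n}{spm}\Big).
\]
\end{lemma}

\begin{proof}
For rational $\alpha$ with denominator $k$, let $\ds(\alpha)=\sum_{j=1}^k\saw{j/k}\saw{j\alpha}$ be the Dedekind sum. The mean of $X\mapsto\sum_{j\le X}\saw{j\alpha}$ is $\sum_{j=1}^k(1-\frac jk)\saw{j\alpha}=-\ds(\alpha)$. Therefore
\begin{equation}\label{mean1}
-6\overline{J_c}=\sum 12\big(\ds(\alpha)-\ds(\alpha+\beta)+\ds(\beta)\big),
\end{equation}
summed over the three pairs $(\alpha,\beta)$ in \eqref{J}.

For independent primitive $f,w\in H$ set
\[
\alpha(f,w)=\frac{f^*\cdot w}{f\cdot w},\qquad
\Psi(f,w)=12\,\ds(\alpha(f,w))-\alpha(f,w)+\alpha(w,f).
\]
This is Rademacher's function of the matrix expressing $(w,w^*)$ in the basis $(f,f^*)$. It is antisymmetric in $f$ and $w$, and its composition law \cite[Chapter~4]{RG} reads
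\begin{equation}\label{rad}
\Psi(x,y)+\Psi(y,w)+\Psi(w,x)=-3\sgn\big((x\cdot y)(y\cdot w)(w\cdot x)\big)
\end{equation}
for pairwise independent $x,y,w$.

Write $\chi_\bullet(y)=g_\bullet\,(y\cdot w_\bullet)$ with $w_\bullet$ primitive. We sum $\Psi$ over the edges of the hexagon $c,w_+,b,w_0,a,w_-$ in two ways. First cut it into the triangles $(c,w_+,b)$, $(b,w_0,a)$, $(a,w_-,c)$ and $(c,b,a)$. Since $c\cdot b=em$ and $a\cdot c=en$, the sum is, by \eqref{rad},
\[
-3\sgn(emn)\big(\sgn(sq)-\sgn(pq)+\sgn(sp)-1\big).
\]
This vanishes if $pq<0$. It also vanishes if $pq>0$, for then the quadratic form is definite and $p,q,s$ have the same sign.

On the other hand, the pair $(\alpha,\beta)$ of the block with fiber $f$ satisfies $\alpha=\alpha(f,w)$ and $\alpha+\beta=\alpha(f,\tilde w)$, where $w$ follows and $\tilde w$ precedes $f$ in the hexagon. Also, if $w_\bullet$ follows $f$ and precedes $f'$, then
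\[
\alpha(w_\bullet,f)-\alpha(w_\bullet,f')=-\frac{g_\bullet^2\,(f\cdot f')}{\chi_\bullet(f)\chi_\bullet(f')}.
\]
So the vanishing of the sum around the hexagon says
\[
\sum\Big(12\big(\ds(\alpha)-\ds(\alpha+\beta)\big)+\beta\Big)
=e\Big(\frac{g_+^2m}{sqn}-\frac{g_0^2}{pqmn}+\frac{g_-^2n}{spm}\Big).
\]
Insert this in \eqref{mean1}, and use $12\,\ds(1/k)=k-3\sgn k+2/k$ for $k=s,-q,-p$. Finally, $\sgn s-\sgn p-\sgn q=-\sgn(pqs)$ in both of the cases above.
\end{proof}

\subsection{Surgery on $K$ and $c$}\label{surgery} Let $N(c)$ be $0$-surgery on both components of the link $K\cup c$. Linking number with $c$ gives a class $\varphi_c\in H^1(N(c);\Z)$. The manifold $N(c)$ arises from $0$-surgery on $c$ by attaching a $0$-framed $2$-handle along the null-homologous knot $K$. This cobordism has ordinary signature $0$ and twisted signature $0$ or $\pm1$, so
\begin{equation}\label{one}
|\sigma_c(\theta)-\rho(N(c),\varphi_c;\theta)|\le1.
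\end{equation}

Write $0$-surgery on $K$ as $(T\times[0,1])\cup Z$, with $T\times\{1\}$ on the positive side of $\Sigma_K$. Then $N(c)=B_c\cup Z$, where $B_c$ is $T\times[0,1]$ surgered along $c$. The class $\varphi_c$ restricts to $\chi_-^c$ on $T\times\{0\}$ and to $\chi_+^c$ on $T\times\{1\}$. In particular $B_c=B(c;\chi_-,\chi_+)$ when $s\ne0$. The restriction of $\varphi_c$ to $Z$ is linear in $c$.

\section{Twist Knots}\label{sec:twist}

We now prove Theorem~\ref{twist}, beginning with an obstruction valid for all plumbings of two unknotted annuli. On the standard torus in $S^3$ let $a$ and $b$ bound disks on the negative and the positive side respectively, oriented so that $\lk(a^+,b)=1$. Let $\Sigma(0,0)$ be a neighborhood of $a\cup b$ in the torus. Twisting its two bands until $a$ and $b$ have framings $p$ and $q$ gives a surface $\Sigma(p,q)$. For $pq\neq0$ the pair $a,b$ is adapted, with $e=1$.

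\begin{proposition}\label{obstruction}
Let $c=ma+nb$ be a curve on $\Sigma(p,q)$ with $pqsmn\neq0$. If $\sigma_c=0$, then $J_c$ takes values in $\{0,-\sgn(pqs)\}$, and $|M(c)|\le3$.
\end{proposition}

\begin{proof}
We first identify $Z$ with $Z_0$. Let $x_a,x_b$ be small circles around the two bands of $\Sigma(0,0)$. The push-offs $a^-$ and $b^+$ are meridians of $x_a$ and $x_b$ in the complement of the surface. By the slam-dunk move, twisting the bands amounts to $0$-surgery on $x_a,x_b$ together with integral surgeries on $a^-,b^+$. The link $\partial\Sigma(0,0)\cup x_a\cup x_b$ is the Borromean rings, so $0$-surgery on it gives $T^3$. The capped off surface is a non-separating torus there, hence a fiber of a product structure $T\times S^1$. Thus $Z$ is a product $T\times I$ surgered along two level curves, first $b$ and then $a$ as we move away from the positive side of the surface. On a torus between them $\varphi_c$ agrees with $\chi_+$ on $b$ and with $\chi_-$ on $a$, so it equals $\chi_0$. Hence $N(c)=N_0(c)$, and Lemma~\ref{jump} gives
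\[
\rho(N(c),\varphi_c;\theta)=\rho(N(c),\varphi_c;0^+)+2\varepsilon J_c(\theta).
\]

Next we find the constant term. For small $\theta>0$ and $\omega=e^{2\pi i\theta}$, the twisted intersection form of the cobordism in Section~\ref{surgery} is a $1\times1$ matrix. Up to a universal sign, its entry is the equivariant self-linking of $K$ in the infinite cyclic cover of $S^3\setminus c$, which is the function $\eta(\omega)$ of Kojima and Yamasaki \cite{KY}. By \cite[Theorem~7.1]{Co}, $\eta(\omega)/|1-\omega|^2$ tends to the Sato--Levine invariant of $K\cup c$ as $\omega\to1$, again up to a universal sign. This invariant is the self-linking of the intersection $\gamma$ of Seifert surfaces for the two components, each disjoint from the other component. For $K$ use the positive push-off of $\Sigma(p,q)$. Then $\gamma$ is dual to $\chi_+$, so
\[
\pm\gamma=-qn\,a+(pm+n)\,b,\qquad V(\gamma,\gamma)=pq(pm^2+mn+qn^2)=pqs.
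\]
Therefore $\rho(N(c),\varphi_c;0^+)=\varepsilon'\sgn(pqs)$ for a universal sign $\varepsilon'$.

If $\sigma_c=0$, then \eqref{one} forces $J_c\in\{0,-\varepsilon\varepsilon'\sgn(pqs)\}$. To determine $\varepsilon\varepsilon'$ take $p=q=m=n=1$. This curve is unknotted, $s=3$, and $J_c(\theta)=\Phi(\frac13,\frac13;3\theta)$ takes the value $-1$. So $\varepsilon\varepsilon'=1$. The bound on $M(c)$ now follows from Lemma~\ref{mean}.
\end{proof}

The standard surface of $K_t$ is $\Sigma(-1,t)$. For the rest of this section we change the sign of the first coordinate and write
\[
c=c(m,n)=-ma+nb,\qquad n\ge0,\qquad s=tn^2-m(m+n).
\]
For $m>0$ this is the $(m,n)$ loop curve, and $c(-m,n)$ is the $(m,n)$ $\infty$ curve. The surface is also the pretzel surface made of two disks and three bands with $-1$, $-1$ and $2t+1$ half twists, and $a$, $b$, $a+b$ are the curves running over two of these bands. The rotation exchanging the first two bands preserves the curve $a$ and exchanges $b$ with $a+b$. Consequently
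\begin{equation}\label{sym}
c(m,n)\ \text{ and }\ c(-m-n,n)\ \text{ have the same knot type.}
\end{equation}

By \cite[Theorems~1.2 and~1.4]{DKSTT} the Fibonacci curves for $t=1$ are unknotted, and for $t>2$ the curve $c(3,2)$ is the pretzel knot $P(2t-5,-3,2)$. For $t=4$ this is the ribbon knot $8_{20}$, and by \eqref{sym} so is $c(-5,2)$.

The only curve with $n=0$ is the unknot $a$. Twisting a band that is crossed just once has no effect on a curve. So $c(m,1)$ is the torus knot $T_{m,m+1}$ up to mirror image. By \eqref{torus} it is algebraically slice only for $-2\le m\le1$, when it is unknotted. These are the curves of Theorem~\ref{twist}(1). In the same way $c(-1,2)=T_{2,2t+1}$, which accounts for part (2).

All the listed curves are therefore smoothly slice, and we must exclude the rest. From now on we assume that
\[
\sigma_c=0,\qquad n\ge2,\qquad 2m\ge-n,\qquad (m,n)\ne(-1,2).
\]
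Both $m$ and $s$ are prime to $n$, hence nonzero. The last term of \eqref{J} vanishes because $p=-1$, so
\begin{equation}\label{Jtwist}
J_c(\theta)=A(\theta)+\sum_{1\le j\le|t|n\theta}h_j,
\end{equation}
where
\[
A(\theta)=\Phi\Big(\frac us,\frac1s;|s|\theta\Big),\qquad
h_j=-\tau\Big(\frac{jm}{tn},\frac jt\Big).
\]
Proposition~\ref{obstruction} says that $J_c$ takes values in $\{0,\sgn(ts)\}$ and that $|M|\le3$. Here $g_0=g_-=\gcd(m,t)$ and $g_+=\gcd(m+n,t)$, and $M$ simplifies to
\begin{equation}\label{Mtwist}
M=s-t+2+\frac1s-\frac1t+\frac{g_0^2(m+n)-g_+^2m}{stn}.
\end{equation}
Computing $\det V=-t$ in the basis $c,c^*$ gives $u(u+1)\equiv t \pmod s$. Together with the definition of $\tau$ this has three consequences.
\begin{enumerate}
\item[(a)] If $s\nmid t$, the first jump of $A$, at $1/|s|$, is $-\sgn s$.
\item[(b)] If $s$ divides neither $4t$ nor $4t+1$, the second jump of $A$, at $2/|s|$, is $-\sgn s$ as well. Indeed $s$ then divides none of $2u$, $2u+1$, $2u+2$.
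\item[(c)] If $s$ is $1$ or a prime power dividing $t$, then $s$ divides $u$ or $u+1$, and $A=0$.
\end{enumerate}

\subsection{Twist knot with $t<0$} Here $|s|=|t|n^2+m(m+n)$, and we claim that $|s|>2|t|n$. For $n=2$ this holds since $m(m+2)\ge3$. For $n\ge3$ we have $|s|\ge(|t|-\frac14)n^2\ge\frac94|t|n$. In particular $|s|>4|t|$, so (a) and (b) apply. Both jumps occur before the sum in \eqref{Jtwist} begins. Thus $J_c(2/|s|)=2$, a contradiction.

\subsection{Figure eight knot} For $t=1$, formula \eqref{Mtwist} becomes $M=s+2/s$. Since $|M|\le3$ and $s$ is odd, we get $n^2-mn-m^2=\pm1$. This forces $m>0$, and the positive solutions of this equation are the pairs $(m,n)=(F_i,F_{i+1})$. With \eqref{sym} we obtain the curves of Theorem~\ref{twist}(3).

\subsection{Twist knot with $t>1$--Part 1} We first reduce to four values of $t$. Put $r=m/n$.

\begin{lemma}\label{reduce}
If $t\ge2$, then $m>0$, $1\le s\le t+1$ and $t\le5$.
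\end{lemma}

\begin{proof}
If $|s|>tn$, then by (a) the first jump of $J_c$ is $-\sgn s$, which is forbidden. As $s$ is prime to $n$, we get $|s|<tn$, that is,
\[
tn(n-1)<m(m+n)<tn(n+1).
\]
The first inequality gives $m>0$. The second gives $m+n<tn$: otherwise $m\ge n$, so $m\ge n+1$ by coprimality, and $m(m+n)\ge tn(n+1)$.

Observe that $h_j=1$ whenever $j(m+n)<tn$. In particular the first jump of $J_c$ is $h_1=1$. So $s>0$, the values of $J_c$ lie in $\{0,1\}$, and $r(r+1)<t$. Moreover, if $h_1=\dots=h_k=1$, then $A$ must jump at least $k-1$ times in $[0,k/(tn)]$. Hence
\begin{equation}\label{run}
k(m+n)<tn\quad\Longrightarrow\quad s\ge\frac{k-1}{k}\,tn.
\end{equation}

Suppose that $d=s-t\ge2$. Since $g_+$ divides $s$ and $t$, we have $g_+^2\le dt$. Then $M\le3$ and \eqref{Mtwist} give
\[
d<1+\frac{d}{st}+\frac{dr}{s}.
\]
Dividing by $d$ yields $\frac s2<r+\frac1t$, so $s<2r+1$. But $s\ge t+2>r^2+r+2>2r+1$. This contradiction shows that $s\le t+1$.

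Finally suppose that $2(m+n)<tn$, so that $t\ge3$. By \eqref{run} we have $t+1\ge s\ge tn/2$, which forces $n=2$ and $s\in\{t,t+1\}$. Then
\[
3t-1\le m(m+2)\le3t,\qquad m+2<t.
\]
These exclude $m=1$ and $m=3$, so $m\ge5$ and $3(m+2)<2t$. Now \eqref{run} with $k=3$ gives $s\ge4t/3>t+1$, a contradiction. Therefore $r(r+1)<t\le2(r+1)$. This gives $r<2$ and $t\le5$.
\end{proof}

\subsection{Twist knot with $t>1$--Part 2} The remaining curves are solutions of
\begin{equation}\label{pell}
(2m+n)^2=(4t+1)n^2-4s,\qquad\text{equivalently}\qquad r(r+1)=t-\frac{s}{n^2},
\end{equation}
and $J_c$ takes values in $\{0,1\}$. Note that $s$ is odd when $t$ is odd. Recall that, when it is nonzero, $h_j$ is the sign of $1-\{jr/t\}-\{j/t\}$.

\medskip
\emph{Case 1: $t=2$.} Here $s=(2n+m)(n-m)\ge5$, contrary to Lemma~\ref{reduce}.

\medskip
\emph{Case 2: $t=3$.} Then $s\in\{1,3\}$, and $A=0$ by (c). There are no solutions of \eqref{pell} with $n=2,3$. For $n\ge4$ it gives $\frac54\le r<\frac43$. If $r>\frac54$, then $h_1,\dots,h_4$ are $1,-1,0,-1$, so $J_c$ takes the value $-1$. This leaves $(m,n)=(5,4)$.

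\medskip
\emph{Case 3: $t=4$.} Reducing \eqref{pell} modulo $17$ excludes $s=3,5$. So $s\in\{1,2,4\}$ and $A=0$. The only coprime solution with $2\le n\le7$ is $(3,2)$. For $n\ge8$ we have $\frac{17}{11}<r<\frac{11}{7}$. On this interval $h_1,\dots,h_{11}$ are
\[
1,\,-1,\,1,\,0,\,-1,\,1,\,-1,\,0,\,1,\,-1,\,-1,
\]
so $J_c$ takes the value $-1$. This leaves $(3,2)$.

\medskip
\emph{Case 4: $t=5$.} Reducing \eqref{pell} modulo $3$ excludes $s=1$, so $s\in\{3,5\}$. If $s=5$ then $A=0$, and if $s=3$ then $A=0$ on $[0,\frac13)$. For $n\ge5$ we have $\frac53<r<\frac95$, and $h_1,\dots,h_7$ are
\[
1,\,-1,\,1,\,-1,\,0,\,1,\,1.
\]
Since $\frac{7}{5n}<\frac13$, we get $J_c(\frac7{5n})=2$. The solutions with $2\le n\le4$ are $(3,2)$, $(5,3)$ and $(7,4)$. For $(5,3)$ we have $s=5$, and $h_1,\dots,h_4$ are $1,-1,0,-1$. This leaves $(3,2)$ and $(7,4)$.

\begin{proof}[Proof of Theorem~\ref{twist}]
Apart from $8_{20}$, three curves remain: $c(3,2)$ and $c(7,4)$ for $t=5$, and $c(5,4)$ for $t=3$. We show that their determinants are not squares. The first is $P(5,-3,2)$, which has determinant $11$.

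Let $m\in\{5,7\}$. On $\Sigma(0,0)$ the curve $c(m,4)$ is the torus knot $T_{m,-4}$. So on $\Sigma(-1,t)$ it is the closure of the $m$-braid
\[
(\sigma_1\cdots\sigma_{m-1})^{-(m+4)}(\sigma_1\sigma_2\sigma_3)^{4t}.
\]
As $m$ is odd, its determinant is $|\det(1-\beta_*)|$, where $\beta_*$ is the action of the braid on the first homology of the double cover of the disk branched at $m$ points. This is the Burau representation at $-1$.

The braid $\sigma_1\cdots\sigma_{m-1}$ acts as $-\zeta$, where $\zeta$ has characteristic polynomial $1+z+\dots+z^{m-1}$. Let $x$ be the lift of the arc joining the first two points. For one choice of sign of the intersection form, $\langle x,\zeta^kx\rangle$ equals $\pm1$ for $k\equiv\pm1\pmod m$ and $0$ otherwise. The circle around the first four points lifts to two curves in the classes $\pm y$, where $y=x+\zeta^2x$. So the second factor of the braid acts by $w\mapsto w\pm2t\langle y,w\rangle y$. We have $\det\zeta=\det(1+\zeta^4)=1$ and $2(1+\zeta^4)^{-1}=\sum_{k=0}^{m-1}(-1)^k\zeta^{4k}$. Hence
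\[
\det(1-\beta_*)=1\pm2t\big\langle y,(1+\zeta^4)^{-1}y\big\rangle
=1\pm t\sum_{k=0}^{m-1}(-1)^k\langle y,\zeta^{4k}y\rangle .
\]
Now $\langle y,\zeta^ky\rangle$ is $1$ for $k\equiv1,3$, is $-1$ for $k\equiv-1,-3$, and is $0$ otherwise. The sum is therefore $4$ for both values of $m$. The determinant is $11$ or $13$ when $t=3$, and $19$ or $21$ when $t=5$. None of these is a square.
\end{proof}

\section{Arbitrary Genus One Knots}\label{sec:general}

We return to an arbitrary surface $\Sigma_K$ and to the notation of Section~\ref{prel}.

\subsection{Comparison with the model} The manifold $Z$ may be very complicated. However, it is the same for all curves, and so it can be replaced at a bounded cost.

\begin{lemma}\label{compare}
Let $Z'$ be a compact oriented $3$-manifold with $\partial Z'=\partial Z$. Let $x\mapsto\psi_x$ be a homomorphism $H\to H^1(Z';\Q)$ such that $\psi_x$ restricts to $\chi_\pm^x$ on the two boundary tori. Then there is a constant $C$ such that every curve $c$ satisfies
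\[
|\sigma_c(\theta)-\rho(B_c\cup Z',\varphi;\theta)|\le C
\]
for some rational class $\varphi$ extending $\varphi_c|_{B_c}$ and $\psi_c$.
\end{lemma}

\begin{proof}
Multiply the classes on $Z$ and on $Z'$ by a common denominator. As they are linear in $x\in H\cong\Z^2$ and agree on the boundary, they are induced by a map $Z\cup-Z'\to S^1\times S^1$. Since $\Omega_3(S^1\times S^1)=0$, this map extends over a compact oriented $4$-manifold $W$, which we view as a cobordism rel boundary from $Z$ to $Z'$. Fix a triangulation of $W$ in which $Z$ is a subcomplex, and let $h$ be its number of $2$-simplices.

For each $c$, the union of $W$ and $B_c\times I$ is a cobordism from $N(c)$ to $B_c\cup Z'$. The given classes extend over it. By adding a multiple of the class dual to $T\times I$, we arrange that the extension restricts to $\varphi_c$ on $N(c)$. By excision, the second homology of the cobordism relative to $N(c)$ has dimension at most $h$, with coefficients in any flat line bundle. So its twisted and ordinary signatures are at most $h$ in absolute value. By \eqref{one} we may take $C=2h+1$.
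\end{proof}

\begin{proposition}\label{approx}
Suppose $\delta\neq0$ and fix an adapted pair. There is a constant $C$ such that $|\sigma_c-2\varepsilon J_c|\le 2C$ for all curves with $smn\ne0$. In particular $g_4(c)\ge\max|J_c|-C$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{compare} with $Z'=Z_0$, and then Lemma~\ref{jump}. The constant term in Lemma~\ref{jump} is bounded because $\sigma_c(0^+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}, parts (1) and (3)]
Let $\delta\ne0$. In an adapted pair the direction of $b$ is an injective function of the direction of $a$. So we can fix two adapted pairs with four distinct directions. For every curve, one of the two pairs then has $|m/n|$ in a fixed compact subinterval of $(0,\infty)$. The numbers $g_\bullet$ are bounded, since $c$ is primitive and $c\mapsto\chi^c_\bullet$ is an invertible rational linear map. Also $|m|,|n|\ge1/|e|$. Thus for $s\neq0$ Lemma~\ref{mean} gives $-6\overline{J_c}=s+O(1)$, and (1) follows from Proposition~\ref{approx}.

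Let $\delta=0$. Choose a primitive $a$ with $V(\cdot,a)=0$, and put $b=a^*-s(a^*)a$. In this basis $V$ is the Seifert form of $\Sigma(0,0)$, and $s(ma+nb)=mn$. So $a$ and $b$ are the only curves of self-linking zero. Apply Lemma~\ref{compare}, taking for $Z'$ the manifold $Z$ associated with $\Sigma(0,0)$. The curve $ma+nb$ on $\Sigma(0,0)$ is a torus knot, and $\partial\Sigma(0,0)$ is an unknot split from it. So $B_c\cup Z'$ is the connected sum of $S^1\times S^2$ with $0$-surgery on that torus knot. The summand $S^1\times S^2$ contributes nothing to $\rho$, whatever the class. For $|m|,|n|\ge2$, formula \eqref{torus} now gives $2g_4(c)\ge\frac3{16}|mn|-C$.
\end{proof}

\subsection{Curves of small self-linking} If $1-4\delta$ is negative or a square, then $s$ is definite or is a product of two independent rational linear forms. In either case $|s(c)|$ is at least a constant times $\|c\|$, with at most two exceptional curves. Part (2) of Theorem~\ref{growth} then follows from part (1).

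So assume that $\delta\le-2$ and that $\Bbbk=\Q(\sqrt{1-4\delta})\subset\R$ is a quadratic field. Now there are infinitely many curves of bounded self-linking, and their directions approach the two isotropic lines of $s$. We study the limit of $J_c$ along such a line. The use of Fourier coefficients to show that a sum over a rotation is unbounded goes back to work such as \cite{Pe}, and the Riesz products below are the classical device for lacunary series.

Write $\xi'$ for the Galois conjugate of $\xi\in\Bbbk$, and $\ee(x)=e^{2\pi ix}$. Fix an adapted pair and a nonzero $v\in H\otimes\Bbbk$ with $V(v,v)=0$. In this subsection $\chi_\bullet=\chi_\bullet^v$. Since the direction of $v$ is irrational, each $\chi_\bullet$ maps $H$ isomorphically onto a lattice $\Lambda_\bullet\subset\Bbbk$. The next lemma is the only place where the figure eight polynomial is excluded.

\begin{lemma}\label{lattice}
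We have $\Lambda_-=\lambda\Lambda_+$ for some $\lambda\in\Bbbk^\times$, and $\Lambda_+\not\subset\Lambda_-$.
\end{lemma}

\begin{proof}
Both $\chi_+$ and $\chi_-$ vanish on $v$, so $\chi_-=\lambda\chi_+$. Then $\det(V^T-\lambda V)=0$, so $\lambda$ and $\lambda^{-1}$ are the roots of the irreducible polynomial $z^2-(2-\frac1\delta)z+1$. If $\Lambda_+\subset\Lambda_-$, then $\lambda^{-1}\Lambda_+\subset\Lambda_+$, and $\lambda^{-1}$ is an algebraic integer. This requires $\delta=\pm1$.
\end{proof}

For $f\in\{a,b\}$ and $x\ge0$ set
\[
S_{\bullet,f}(x)=\sum_{1\le j\le|\chi_\bullet(f)|x}\saw{j\chi_\bullet(f^*)/\chi_\bullet(f)},
\qquad G=S_{0,b}-S_{+,b}+S_{-,a}-S_{0,a}.
\]

\begin{proposition}\label{log}
There are $\epsilon,C>0$ with $\max_{[0,X]}|G|\ge\epsilon\log X-C$ for all $X\ge2$.
\end{proposition}

\begin{proof}
\emph{Step 1: Fourier coefficients.} Let $\xi\in\Lambda_+$ with $0<|\xi|\le1$. The norm $|\xi\xi'|$ is bounded away from zero on $\Lambda_+\setminus\{0\}$. Consider one of the four sums $S=S_{\bullet,f}$. We may assume $k=\chi_\bullet(f)>0$, and we put $\alpha=\chi_\bullet(f^*)/k$. Since $\alpha$ is a quadratic irrational, Koksma's inequality \cite[Chapter~2]{KN} gives
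\begin{equation}\label{koksma}
\sum_{1\le j\le Y}\phi(j\alpha)=Y\int_0^1\phi+O\big((\operatorname{Var}\phi+\sup|\phi|)\log (Y+2)\big)
\end{equation}
for functions $\phi$ of bounded variation on $\R/\Z$. In particular $S(X)=O(\log X)$.

Write $\xi/k=(l_1\alpha+l_2)/d$, where $d$ is a fixed integer and $l_1,l_2$ are integers of size $O(|\xi'|)$. On each residue class $j=j_0+di$, the expression $\saw{j\alpha}\ee(-\xi j/k)$ is a function of $i\alpha\in\R/\Z$ of variation $O(|\xi'|)$. So \eqref{koksma} shows that
\[
\frac1X\sum_{1\le j\le kX}\saw{j\alpha}\,\ee(-\xi j/k)
\]
converges as $X\to\infty$, with error $O(|\xi'|X^{-1}\log X)$. To identify the limit, approximate $\saw{x}$ in $L^2$ by the partial sums of its Fourier series $\sum_{l\ne0}\frac{i}{2\pi l}\ee(lx)$, and use equidistribution. The limit is $\frac{ik}{2\pi l}$ if $\xi/k\equiv l\alpha\pmod1$ for an integer $l\neq0$, and is zero otherwise. The condition means that $\xi=\chi_\bullet(y)$ for some $y\in H$ with $f\cdot y=l$.

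Integrating by parts, we conclude that
\begin{equation}\label{fourier}
\frac1X\int_0^XG(x)\ee(-\xi x)\,dx=\widehat G(\xi)+O\big(|\xi'|^2X^{-1}\log X\big).
\end{equation}
Here $\widehat G(\xi)$ is a signed sum of four terms. The term of $S_{\bullet,f}$ is
\[
\frac{\chi_\bullet(f)}{4\pi^2\,\xi\,(f\cdot y)}
\]
if $\xi=\chi_\bullet(y)$ with $y\in H$ and $f\cdot y\neq0$, and it is zero otherwise.

\medskip
\emph{Step 2: Small frequencies.} As a function of $\xi=\chi_\bullet(y)$, the number $f\cdot y$ is a nonzero rational linear functional on $\Bbbk$. It therefore equals $\gamma\xi+\gamma'\xi'$ for some $\gamma\in\Bbbk^\times$, and is asymptotic to $\gamma'\xi'$ as $\xi\to0$ in $\Lambda_+$. Hence
\begin{equation}\label{upper}
|\widehat G(\xi)|\le C_1/|\xi\xi'|\qquad\text{for all small nonzero }\xi\in\Lambda_+.
\end{equation}
The two terms involving $\chi_0$ nearly cancel. Indeed $(a\cdot y)b-(b\cdot y)a=ey$ gives
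\[
\frac1\xi\Big(\frac{\chi_0(b)}{b\cdot y}-\frac{\chi_0(a)}{a\cdot y}\Big)=\frac{e}{(a\cdot y)(b\cdot y)}=O(|\xi'|^{-2}).
\]
If $\xi\notin\Lambda_-$, then $S_{-,a}$ contributes nothing, and only $S_{+,b}$ remains. So there is a constant $\kappa\neq0$ such that
\begin{equation}\label{lower}
\xi\xi'\,\widehat G(\xi)\to\kappa\qquad\text{as }\xi\to0\text{ in }\Lambda_+\setminus\Lambda_-.
\end{equation}

\medskip
\emph{Step 3: Riesz products.} By Lemma~\ref{lattice} we can fix $\xi_0\in\Lambda_+\setminus\Lambda_-$. By Dirichlet's theorem there are arbitrarily small units $\mu\in(0,\frac14)$ of norm $1$ with $\mu\Lambda_+=\Lambda_+$. They also preserve $\Lambda_-$. So $\xi_i=\mu^i\xi_0$ lies in $\Lambda_+\setminus\Lambda_-$ and has the same norm as $\xi_0$. For $L\ge1$ consider the nonnegative functions
\[
R_\pm(x)=\prod_{i=1}^L(1\pm\cos2\pi\xi_ix)=\sum_{w\in\{-1,0,1\}^L}(\pm\tfrac12)^{|w|}\ee(-\xi_wx),
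\]
where $\xi_w=\sum w_i\xi_i$ and $|w|$ is the number of nonzero entries of $w$. If the first and last such entries are in positions $i$ and $i+d$, then
\[
\tfrac23\le|\xi_w/\xi_i|\le\tfrac43,\qquad \tfrac23\le|\xi_w'/\xi_{i+d}'|\le\tfrac43.
\]
By \eqref{upper} we get $|\widehat G(\xi_w)|\le C_2\mu^d$, with $C_2$ independent of $\mu$ once $\mu$ is small. For given $i$ and $d\ge1$, the weights $2^{-|w|}$ add up to $2^{d-1}$. Hence
\[
\sum_{|w|\ge2}2^{-|w|}|\widehat G(\xi_w)|\le 2C_2\mu L.
\]
By \eqref{lower}, each term with $|w|=1$ has $\widehat G(\xi_w)$ as close as we wish to $\kappa/(\xi_0\xi_0')$ when $\mu$ is small. We can therefore fix $\mu$, and $\epsilon_1>0$, such that for all $L$
\[
\Big|\sum_{w\neq0}\big((\tfrac12)^{|w|}-(-\tfrac12)^{|w|}\big)\widehat G(\xi_w)\Big|\ge\epsilon_1L.
\]

Given a large $X$, let $L$ be the largest integer with $\mu^{-4L}\le X$. The weights of all $w$ add up to $2^L$. So the errors in \eqref{fourier} total $O(2^L\mu^{-2L}X^{-1}\log X)$, which tends to zero. Likewise the averages of $R_\pm$ over $[0,X]$ are $1+O(2^L\mu^{-L}X^{-1})$, hence at most $2$. Therefore
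\[
4\max_{[0,X]}|G|\ge\Big|\frac1X\int_0^XG\,(R_+-R_-)\,dx\Big|\ge\epsilon_1L-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}, part (2)]
By part (1) we need only consider curves with $\|c\|$ large and $|s|\le\log\|c\|$. Write $c=\ell v+\tilde\ell v'$, so that $s$ is a nonzero constant times $\ell\tilde\ell$. After changing the sign of $c$, and exchanging $v$ with $v'$ if necessary, $\ell$ is positive and comparable to $\|c\|$, and
\[
c/\ell=v+O(\ell^{-3/2}).
\]
In particular $smn\ne0$. We evaluate \eqref{J} at $\theta=x/\ell$ for $0\le x\le\sqrt\ell$.

The first sum is empty, since $|s|\theta<1$. In the other two sums only indices $j=O(\sqrt\ell)$ occur. Replacing $c/\ell$ by $v$ leaves $\beta$ unchanged, and moves $j\alpha$ and $j(\alpha+\beta)$ by $O(\ell^{-1})$. For $v$ the numbers $\alpha$ and $\alpha+\beta$ are fixed quadratic irrationals, so their $j$th multiples have distance at least a constant times $1/j$ from $\Z$. Thus for large $\ell$ the replacement changes no term $\tau(j\alpha,j\beta)$. It changes the number of terms in each sum by at most one.

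For $v$, the two sums add up to $2G(x)$, apart from partial sums of $\saw{j/q}$ and $\saw{j/p}$, which are bounded. So
\[
J_c(x/\ell)=2G(x)+O(1)\qquad\text{for }0\le x\le\sqrt\ell.
\]
Propositions~\ref{approx} and~\ref{log} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\delta\ne0,-1$, Theorem~\ref{growth}(2) bounds $\|c\|$ for all slice curves, so there are only finitely many.
\end{proof}

\end{document}
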